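\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Innu}{\operatorname{Inn}^{\mathrm{u}}}
\newcommand{\Xh}{X^{\mathrm{h}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\norm}[1]{\lVert #1\rVert}

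\begin{document}

\title[Unitarity and rigidity of superconformal structures]{Unitarity and rigidity of superconformal structures on vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $N=1$ superconformal vector of a simple unitary vertex operator superalgebra (VOSA) is mapped to a Hermitian one by an inner automorphism. Neither rationality nor a bound on the central charge is required. For free fermions, this is Weyl's theorem on compact real forms. We show that there are finitely many such vectors up to inner automorphisms, with an explicit bound, and that any two of them differ, after conjugation, by a sign on one of two commuting Neveu--Schwarz subalgebras. Furthermore, if a simple unitary VOSA has an $N=2$ or a small $N=4$ structure, then it has a unitary one with the same R-symmetry, although an individual $N=2$ structure need not be unitarizable. In particular, all nice holomorphic $N=1$ superconformal VOSAs with central charge at most $24$ are unitary, and every $N=1$ structure on a strongly graded-local VOSA gives rise to a superconformal net.
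\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chiral conformal field theory with fermions can be described by a vertex operator superalgebra (VOSA) or by a graded-local conformal net. The passage from the first to the second \cite{CKLW18, CGH} starts from a \textit{unitary} structure on the VOSA. For the nice holomorphic VOSAs with central charge $c\leq24$, classified in \cite{HM}, unitary structures were constructed by Gaudio \cite{Gau}, who also proved the strong graded locality of most of them. Since then, the moonshine uniqueness conjecture has been proved in \cite{DJJR}, and strong locality has been established for all simple unitary vertex operator algebras in \cite{SL}. Two further questions arise from \cite{Gau}. One is whether holomorphic VOSAs are unitary beyond $c=24$, cf.\ \cite[Conjecture 14.1]{CC}. The other, posed at the end of \cite[Section 1]{Gau}, asks which VOSAs carry \textit{unitary superconformal} structures and hence produce superconformal nets. This paper is about the second question. We do not settle the first.

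An $N=1$ superconformal structure on a VOSA $V$ with conformal vector $\nu$ is a solution $\tau\in V_{\frac32}$ of the system of complex quadratic equations
\[
\tau_{(0)}\tau=2\nu\,.
\]
To obtain a superconformal net, one needs a \textit{Hermitian} solution. These look like very different problems, as a real system of quadrics may well have complex solutions and no real ones. Supercurrents have been studied model by model: for free fermions in \cite{GO85}, for the odd moonshine VOSA in \cite{DGH88, MS}, for the super-moonshine VOSA in \cite{Dun07}, for holomorphic VOSAs in \cite{CDR18, GJ22} and for extensions of affine algebras in \cite{JF21}. To our knowledge, no general result compares the algebraic problem with the unitary one.

There are two main results in this paper. The first, Theorem \ref{theo:N1}, says that \textit{every $N=1$ superconformal vector of a simple unitary VOSA is conjugate, under an inner automorphism, to a Hermitian one}. If $V_1=\{0\}$, it says that every complex solution of the above system is real. If $V$ is a product of free fermions, it says that every complex semisimple Lie algebra has a compact real form, see Remark \ref{rem:Weyl}. The finiteness of the number of semisimple Lie algebras of a given dimension also has a counterpart: by Theorem \ref{theo:comparison}, $V$ has at most $(1+\sqrt{10c/7})^{\dim V_{3/2}}$ classes of $N=1$ structures, and any two classes have representatives $\rho_++\rho_-$ and $\rho_+-\rho_-$, where $\rho_+$ and $\rho_-$ generate commuting unitary Neveu--Schwarz algebras.

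The second result concerns extended supersymmetry. Here the literal analogue of the first is false, see Remark \ref{rem:counterexample}. Nevertheless, Theorems \ref{theo:N2} and \ref{theo:N4} show that \textit{a simple unitary VOSA with an $N=2$ or a small $N=4$ structure has a unitary one with the same R-symmetry, up to conjugation}. An $N=2$ structure is itself unitarizable as soon as no weight-$1$ vector has charge $2$. Thus, for $N=1$, $N=2$ and small $N=4$, the word ``unitary'' can be dropped from the question in \cite{Gau}, and what remains is a system of polynomial equations in weight at most $2$. The consequences for holomorphic VOSAs and for nets are collected in Section \ref{subsec:holomorphic}.

We briefly describe the proof of Theorem \ref{theo:N1}. If $\tau$ and $\sigma$ are superconformal vectors, then the singular operator product of $\tau+\sigma$ with $\tau-\sigma$ is determined by the single weight-$1$ vector $\tau_{(1)}\sigma$. For $\sigma=\overline\tau$, this vector is the moment map for the inner automorphisms, so it vanishes at a vector of minimal norm in the orbit of $\tau$. The real and the imaginary parts of such a vector then commute, and the imaginary part is excluded by positivity. The use of minimal vectors to produce real forms goes back to Cartan and Richardson \cite{Ric68}, see also \cite{KN79, Don09}. Extremizing the pairing of two supercurrents over a compact group, as we do in Theorem \ref{theo:comparison}, is in the spirit of the uniqueness arguments in \cite{Dun07, JF21}. The results on extended supersymmetry follow by applying Theorem \ref{theo:N1} to a fixed-point subalgebra in which a charge inequality has to be saturated.

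Notation and some operator product computations are given in Section \ref{sec:preliminaries}. All the main results are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Unitary VOSAs and inner automorphisms}\label{subsec:unitary}

Our conventions are those of \cite{Kac01}, \cite[Section 3]{CGH} and \cite[Section 2.1]{Gau}. Throughout, $V\neq\C\Omega$ is a self-contragredient VOSA of CFT type with the correct spin and statistics connection. In particular, $V_0=\C\Omega$, the weight subspaces $V_n$ with $n\in\half\Z_{\geq0}$ are finite-dimensional, and $L_1V_1=\{0\}$. We denote the conformal vector by $\nu$, the central charge by $c$ and the parity operator by $\Gamma_V$. For $a\in V_d$, we write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}=\sum_n a_nz^{-n-d}$. We repeatedly use the commutator formula and the skew symmetry:
\begin{align}
[a_{(m)},b_{(n)}]&=\sum_{j\geq0}\binom mj (a_{(j)}b)_{(m+n-j)}\,,\label{eq:commutator}\\
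a_{(n)}b&=-(-1)^{p(a)p(b)}\sum_{j\geq0}\frac{(-1)^{n+j}}{j!}L_{-1}^j\,b_{(n+j)}a\,.\label{eq:skew}
\end{align}

The space $V_1$ is a Lie algebra with bracket $J_0K$ and with a non-degenerate invariant form defined by $\langle J,K\rangle\Omega=J_1K$. For $J\in V_1$, the operator $J_0$ is a derivation of $V$, and $J_0\nu=0$ by \eqref{eq:skew}. The automorphisms $e^{J_0}$ generate the group $\Inn(V)$ of \textit{inner automorphisms}.

Suppose now that $V$ is \textit{unitary}, with scalar product $(\cdot|\cdot)$, linear in the second variable, and PCT operator $\theta$. Every simple unitary VOSA is self-contragredient and of CFT type. The antilinear involution $\overline a:=e^{L_1}(-1)^{2L_0^2+L_0}\theta(a)$ satisfies
\[
(a_nb|b')=(b|\overline a_{-n}b')\qquad\forall a,b,b'\in V\,,
\]
see \cite[Theorem 3.31]{CGH}, and $a$ is called \textit{Hermitian} if $\overline a=a$. We have $\overline J=-\theta(J)$ for $J\in V_1$ and $\overline a=\theta(a)$ for quasi-primary $a\in V_{\frac32}$. Also, $(J|K)=\langle\overline J,K\rangle$ on $V_1$.

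If $H\in V_1$ is Hermitian, then $H_0$ is self-adjoint on every $V_n$. Hence $V_1$ is reductive, with compact real form $\kk:=\{iH\mid H\in V_1,\ \overline H=H\}$. The automorphisms $e^{K_0}$ with $K\in\kk$ are unitary and generate a subgroup $\Innu(V)$ of $\Inn(V)$. By the Cartan decomposition, every inner automorphism can be written as $ue^{H_0}$ with $u\in\Innu(V)$ and $H$ Hermitian.

\begin{rem}\label{rem:polar}
Every $g\in\Aut(V)$ preserves the normalized invariant bilinear form, which is unique. Hence $g^*=\theta g^{-1}\theta$ is again an automorphism, and unitary automorphisms commute with $\theta$. The automorphism $g^*g$ is diagonalizable with positive eigenvalues, and these multiply under the $(n)$-products. Therefore $|g|$ and $g|g|^{-1}$ are automorphisms too. We also recall that the fixed points of a unitary automorphism form a simple unitary VOSA with the same conformal vector, see \cite[Section 3]{CGH}.
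\end{rem}

\subsection{Superconformal structures}\label{subsec:superconformal}

Set $Q:=\{a\in V_{\frac32}\mid L_1a=0\}$. This space is $\Inn(V)$-invariant. For $a,b\in Q$, we define $\beta(a,b)\in\C$, $\mu(a,b)\in V_1$ and $a\cdot b\in V_2$ by
\begin{equation}\label{eq:products}
a_{(2)}b=\beta(a,b)\Omega\,,\qquad a_{(1)}b=\mu(a,b)\,,\qquad a_{(0)}b=a\cdot b+\tfrac12L_{-1}\mu(a,b)\,.
\end{equation}
By \eqref{eq:skew}, the bilinear maps $\beta$ and $\cdot$ are symmetric, whereas $\mu$ is antisymmetric. In the unitary case, $(a|b)=\beta(\overline a,b)$.

\begin{lem}\label{lem:moment}
For all $K\in V_1$ and all $a,b\in Q$, we have $\langle K,\mu(a,b)\rangle=\beta(K_0a,b)$. In particular, if $V$ is unitary, then
\begin{equation}\label{eq:moment}
(b|K_0a)=\langle K,\mu(a,\overline b)\rangle\,.
\end{equation}
\end{lem}

\begin{proof}
For $\psi\in V_\half$, we have $[L_1,\psi_{(0)}]=-\psi_{(1)}$. As $L_1b=0$ and $L_1V_1=\{0\}$, it follows that $\psi_{(1)}b=0$. Then also $b_{(1)}\psi=0$ by \eqref{eq:skew}. Now \eqref{eq:commutator} gives
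\[
K_1a_{(1)}b=(K_0a)_{(2)}b+(K_1a)_{(1)}b+a_{(1)}K_1b\,.
\]
The last two terms vanish because $K_1a$ and $K_1b$ lie in $V_\half$.
\end{proof}

\begin{defin}
An \textit{$N=1$ structure}, or \textit{superconformal vector}, is an element of
\[
X(V):=\{\tau\in V_{\frac32}\mid \tau_{(0)}\tau=2\nu\}\,.
\]
If $V$ is unitary, then $\Xh(V)$ denotes the set of Hermitian elements of $X(V)$.
\end{defin}

This agrees with the usual definition \cite[Section 5.9]{Kac01}. Indeed, for $\tau\in X(V)$ set $G_r:=\tau_r$. We have $\tau_{(1)}\tau=0$ by \eqref{eq:skew}, so that $G_{1/2}^2=L_1$ by \eqref{eq:commutator}, and thus $\tau\in Q$. Applying $L_2$ to $G_{-1/2}\tau=2\nu$ gives $\beta(\tau,\tau)=2c/3$. Hence we get the Neveu--Schwarz relations
\[
[G_r,G_s]=2L_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s,0}\,,\qquad [L_m,G_r]=\left(\tfrac m2-r\right)G_{m+r}\,.
\]
The set $X(V)$ is algebraic and $\Aut(V)$-invariant. In the unitary case, it is also invariant under $\tau\mapsto\overline\tau=\theta(\tau)$, and $\Xh(V)$ is a closed subset of the sphere $\norm{\tau}^2=2c/3$.

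\begin{lem}\label{lem:projection}
Let $\tau\in X(V)$. Then $P:=1-G_{-1/2}G_{1/2}$ is a projection of $V_1$ onto $\{J\in V_1\mid G_{1/2}J=0\}$, and
\begin{equation}\label{eq:projection}
J_0\tau=-G_{-1/2}PJ\,,\qquad \mu(\tau,J_0\tau)=-2PJ\qquad\forall J\in V_1\,.
\end{equation}
If $V$ is unitary and $\tau$ is Hermitian, then $P$ is orthogonal and $\norm{J_0\tau}^2=2\norm{PJ}^2$.
\end{lem}

\begin{proof}
Set $\psi:=G_{1/2}J\in V_\half$. As $G_{1/2}\psi\in\C\Omega$, we have $G_{1/2}G_{-1/2}\psi=2L_0\psi=\psi$. Hence $G_{1/2}PJ=0$, which proves the first claim. By \eqref{eq:skew} and $L_{-1}=G_{-1/2}^2$,
\[
J_0\tau=-G_{-1/2}J+L_{-1}\psi=-G_{-1/2}PJ\,.
\]
Applying $G_{1/2}$ gives $\mu(\tau,J_0\tau)=-2L_0PJ=-2PJ$. If $\tau$ is Hermitian, then $G_{1/2}$ and $G_{-1/2}$ are adjoint to each other, and the remaining claims follow.
\end{proof}

\begin{defin}\label{defin:N2}
An \textit{$N=2$ structure} is a triple $(J,\tau^+,\tau^-)\in V_1\times Q\times Q$ such that
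\begin{gather*}
J_0\tau^\pm=\pm\tau^\pm\,,\qquad J_1\tau^\pm=0\,,\qquad \langle J,J\rangle=\tfrac c3\,,\qquad \tau^\pm_{(n)}\tau^\pm=0\quad\forall n\geq0\,,\\
\tau^+\cdot\tau^-=2\nu\,,\qquad \mu(\tau^+,\tau^-)=2J\,,\qquad \beta(\tau^+,\tau^-)=\tfrac{2c}3\,.
\end{gather*}
We call $J$ the \textit{R-current} and the eigenvalues of $J_0$ \textit{charges}. If $V$ is unitary, the structure is said to be \textit{unitary} when $\overline J=J$ and $\overline{\tau^+}=\tau^-$.
\end{defin}

\begin{lem}\label{lem:N2}
Setting $\tau:=(\tau^++\tau^-)/\sqrt2$ identifies the $N=2$ structures with the pairs $(J,\tau)\in V_1\times X(V)$ such that $J_0^2\tau=\tau$ and $J_1\tau=0$. The unitary ones are those for which $J$ and $\tau$ are both Hermitian.
\end{lem}

\begin{proof}
An $N=2$ structure clearly gives such a pair. Conversely, given a pair, set $\tau^\pm:=(\tau\pm J_0\tau)/\sqrt2$, so that $J_0\tau^\pm=\pm\tau^\pm$. Decomposing the identities $\tau\cdot\tau=2\nu$, $\beta(\tau,\tau)=2c/3$ and $J_1\tau=0$ by charge gives all the relations but those for $\mu(\tau^+,\tau^-)$ and $\langle J,J\rangle$. By \eqref{eq:skew}, $G_{1/2}J=J_1\tau=0$. Hence \eqref{eq:projection} gives $\mu(\tau^+,\tau^-)=-\mu(\tau,J_0\tau)=2J$, and Lemma \ref{lem:moment} gives $2\langle J,J\rangle=\beta(\tau^+,\tau^-)$. The last claim follows from $\overline{J_0\tau}=-\overline J_0\overline\tau$.
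\end{proof}

From now on, we write $N=2$ structures as pairs $(J,\tau)$. The operator products of the small $N=4$ algebra, see \cite[Section 5.9]{Kac01}, can be stated as follows.

\begin{defin}\label{defin:N4}
Let $V$ be unitary, so that $c>0$. A \textit{small $N=4$ structure} consists of a Lie subalgebra $\sss\cong\mathfrak{sl}_2$ of $V_1$ and of an $\sss$-submodule $E\cong\C^2\oplus\C^2$ of $Q$, on which $\beta$ is non-degenerate, such that
\[
x\cdot y=\tfrac3c\beta(x,y)\nu\,,\qquad \mu(x,y)\in\sss\,,\qquad K_1x=0\qquad\forall x,y\in E\ \ \forall K\in\sss\,,
\]
and such that $\langle J,J\rangle=c/3$ whenever $J\in\sss$ has eigenvalues $\pm1$ on $E$. It is said to be \textit{unitary} if $\sss$ and $E$ are invariant under $a\mapsto\overline a$.
\end{defin}

Note that $\mu$ is then determined on $E$ by Lemma \ref{lem:moment}.

\section{Main results}\label{sec:main}

\subsection{Unitarity of $N=1$ structures}\label{subsec:N1}

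The following observation is used three times: for rigidity, for unitarity and for the comparison of two structures. Neither it nor the first part of Proposition \ref{prop:rigidity} requires $V$ to be unitary.

\begin{lem}\label{lem:splitting}
Let $\tau,\sigma\in X(V)$ satisfy $\mu(\tau,\sigma)=0$. Set
\[
\rho_\pm:=\tfrac12(\tau\pm\sigma)\,,\qquad \nu_\pm:=\tfrac12\,\rho_\pm\cdot\rho_\pm\,.
\]
Then the vertex subalgebras $W_\pm$ generated by $\rho_\pm$ supercommute, and $\nu=\nu_++\nu_-$. Each $W_\pm$ has conformal vector $\nu_\pm$ and superconformal vector $\rho_\pm$. In particular,
\begin{equation}\label{eq:cubic}
(\rho_\pm\cdot\rho_\pm)_{(1)}\rho_\pm=3\rho_\pm\,.
\end{equation}
\end{lem}

\begin{proof}
By the symmetry properties of the three products,
\[
4\beta(\rho_+,\rho_-)=\beta(\tau,\tau)-\beta(\sigma,\sigma)\,,\qquad
2\mu(\rho_+,\rho_-)=-\mu(\tau,\sigma)\,,\qquad
4\,\rho_+\cdot\rho_-=\tau\cdot\tau-\sigma\cdot\sigma\,.
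\]
All the right hand sides vanish. So $(\rho_+)_{(n)}\rho_-=0$ for all $n\geq0$ by \eqref{eq:products}, and $W_+$ supercommutes with $W_-$ by \eqref{eq:commutator}. Expanding $\tau\cdot\tau=2\nu$ gives $\nu=\nu_++\nu_-$.

We have $\nu_\pm=\half(\rho_\pm)_{(0)}\rho_\pm\in W_\pm$. For $n\geq0$, the operator $(\nu_\mp)_{(n)}$ annihilates $\Omega$ and commutes with the modes of $W_\pm$, so it annihilates $W_\pm$. Hence $(\nu_\pm)_{(n)}=L_{n-1}$ on $W_\pm$ for all $n\geq0$. Moreover, $2L_1\nu_\pm=(\rho_\pm)_{(1)}\rho_\pm=0$. It follows that $\nu_\pm$ is a conformal vector of $W_\pm$ and that $\rho_\pm$ is superconformal for it. Finally, \eqref{eq:cubic} is the identity $2L_0\rho_\pm=3\rho_\pm$.
\end{proof}

\begin{prop}\label{prop:rigidity}
The $\Inn(V)$-orbits in $X(V)$ are its connected components for the Euclidean topology. In particular, they are closed and finite in number. If $V$ is unitary, then the $\Innu(V)$-orbits in $\Xh(V)$ are compact and finite in number.
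\end{prop}

\begin{proof}
Fix $\tau\in X(V)$ and set $N:=\{a\in Q\mid\mu(\tau,a)=0\}$, so that $\tau\in N$. For $a\in Q$, the vector $K:=\mu(\tau,a)=G_{1/2}a$ satisfies $G_{1/2}K=L_1a=0$. Hence \eqref{eq:projection} gives
\begin{equation}\label{eq:slice}
a+\tfrac12K_0\tau\in N\,.
\end{equation}
Therefore the map $V_1\times N\to Q$ given by $(J,a)\mapsto e^{J_0}a$ is a submersion at $(0,\tau)$. So every element of $X(V)$ close to $\tau$ is conjugate under $\Inn(V)$ to some $\sigma\in X(V)\cap N$ close to $\tau$. Lemma \ref{lem:splitting} applies to $\tau$ and $\sigma$. The left hand side of \eqref{eq:cubic} is cubic in $\rho_-$, so for any norm on $Q$ there is a constant $C$ with $3\norm{\rho_-}\leq C\norm{\rho_-}^3$. Thus $\rho_-=0$ if $\sigma$ is close enough to $\tau$, that is $\sigma=\tau$.

We have proved that the orbits are open in $X(V)$. They are also path-connected, so they are the connected components, and a complex algebraic set has finitely many of these.

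Now let $V$ be unitary. If $\tau$ and $a$ are Hermitian, then $\overline K=-\theta(K)=-K$, that is $K\in\kk$. So \eqref{eq:slice} holds within the real space of Hermitian vectors, and the same argument shows that the $\Innu(V)$-orbits are open in $\Xh(V)$. The claim follows because $\Xh(V)$ is compact.
\end{proof}

\begin{theo}\label{theo:N1}
Let $V$ be a simple unitary VOSA and let $\tau\in X(V)$. Then there exists $g\in\Inn(V)$ such that $g\tau$ is Hermitian, and $g\tau$ is unique up to $\Innu(V)$. In particular, $V$ has a unitary structure for which $\tau$ is Hermitian. If $V_1=\{0\}$, then $X(V)=\Xh(V)$ is a finite set.
\end{theo}

\begin{proof}
By Proposition \ref{prop:rigidity}, the orbit of $\tau$ is closed in the finite-dimensional space $Q$. Let $\sigma$ be a vector of minimal norm in it. For every Hermitian $H\in V_1$, equation \eqref{eq:moment} gives
\[
0=\frac{d}{dt}\norm{e^{tH_0}\sigma}^2\Big|_{t=0}=2(\sigma|H_0\sigma)=2\langle H,\mu(\sigma,\overline\sigma)\rangle\,.
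\]
The Hermitian vectors span $V_1$, so that $\mu(\sigma,\overline\sigma)=0$.

As $\overline\sigma\in X(V)$, Lemma \ref{lem:splitting} applies to $\sigma$ and $\overline\sigma$. Write $\rho_-=\half(\sigma-\overline\sigma)=iy$, where $y$ is Hermitian. Then \eqref{eq:cubic} becomes $(y\cdot y)_{(1)}y=-3y$. On the other hand, \eqref{eq:commutator} gives
\[
(y\cdot y)_{(1)}=y_{-1/2}\,y_{1/2}+y_{1/2}\,y_{-1/2}\,.
\]
Since $y_{1/2}$ and $y_{-1/2}$ are adjoint to each other, we get
\[
-3\norm y^2=\norm{y_{1/2}y}^2+\norm{y_{-1/2}y}^2\geq0\,.
\]
Hence $y=0$, that is $\sigma$ is Hermitian.

For the uniqueness, suppose that $\sigma$ and $\sigma':=h\sigma$ are both in $\Xh(V)$ for some $h\in\Aut(V)$. By Remark \ref{rem:polar}, $h^*\sigma'=\theta h^{-1}\theta\sigma'=\sigma$. So $h^*h$ fixes $\sigma$, and then $|h|$ does too. Thus $\sigma'=u\sigma$ for the unitary automorphism $u:=h|h|^{-1}$. If $h$ is inner, then $u\in\Innu(V)$ by the Cartan decomposition.

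The required unitary structure is given by the scalar product $(g\,\cdot\,|g\,\cdot\,)$ and the PCT operator $g^{-1}\theta g$. The last claim follows because $\Inn(V)$ is trivial if $V_1=\{0\}$.
\end{proof}

The uniqueness part of the proof applies to all automorphisms, so we have:

\begin{cor}\label{cor:classes}
Let $V$ be a simple unitary VOSA. Then the inclusion $\Xh(V)\subseteq X(V)$ induces a bijection from the classes of Hermitian superconformal vectors under unitary automorphisms to the classes of superconformal vectors under all automorphisms. Moreover, for every $\tau\in X(V)$, $V$ is a direct sum of irreducible unitarizable modules of the Neveu--Schwarz algebra defined by $\tau$.
\end{cor}

\begin{rem}\label{rem:Weyl}
Let $F^l$ be the graded tensor product of $l$ real free fermion VOSAs. Here $Q\cong\bigwedge^3\C^l$ and $V_1\cong\mathfrak{so}_l$. By \cite{GO85}, a three-form is a superconformal vector exactly when it gives the structure constants of a semisimple Lie algebra whose Killing form is a prescribed multiple of the standard form. Every complex semisimple Lie algebra of dimension $l$ arises in this way, and the Hermitian vectors correspond to compact real forms. So, for $F^l$, Theorem \ref{theo:N1} is the existence and the conjugacy of compact real forms, and Proposition \ref{prop:rigidity} expresses the rigidity of semisimple Lie algebras.
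\end{rem}

\subsection{Comparison of $N=1$ structures}\label{subsec:comparison}

\begin{theo}\label{theo:comparison}
Let $V$ be a simple unitary VOSA with central charge $c$.
\begin{itemize}
\item[(i)] Any two elements of $X(V)$ are conjugate, under two inner automorphisms, to $\rho_++\rho_-$ and $\rho_+-\rho_-$ respectively. Here $\rho_\pm$ are Hermitian superconformal vectors of two supercommuting unitary subalgebras, whose conformal vectors add up to $\nu$.
\item[(ii)] The number of $\Inn(V)$-orbits in $X(V)$ is at most $\big(1+\sqrt{10c/7}\,\big)^{\dim Q}$.
\end{itemize}
\end{theo}

\begin{proof}
By Theorem \ref{theo:N1}, we may suppose that the two elements $\tau$ and $\sigma$ are Hermitian. By Proposition \ref{prop:rigidity}, the $\Innu(V)$-orbit of $\sigma$ is compact, so we may also suppose that $\sigma$ maximizes the real number $(\tau|\sigma)$ on this orbit. Differentiating along $e^{itH_0}\sigma$ and using \eqref{eq:moment}, we get $\langle H,\mu(\sigma,\tau)\rangle=0$ for all Hermitian $H\in V_1$. Hence $\mu(\tau,\sigma)=0$, and Lemma \ref{lem:splitting} gives (i).

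Suppose that $\tau$ and $\sigma$ lie in different orbits. Then $\rho_-\neq0$, so it generates a unitary Neveu--Schwarz algebra with central charge $c_-=\frac32\norm{\rho_-}^2>0$. By the classification of unitary highest weight representations \cite{FQS85}, $c_-\geq\frac7{10}$. Therefore
\[
\norm{\tau-\sigma}^2=4\norm{\rho_-}^2=\tfrac83c_-\geq\tfrac{28}{15}=:\delta^2\,.
\]
As $\sigma$ was a point of its $\Innu(V)$-orbit nearest to $\tau$, Hermitian vectors in different orbits are at distance at least $\delta$.

Choose a Hermitian vector in each orbit. These lie on the sphere of radius $R:=\sqrt{2c/3}$ in a Euclidean space of dimension $\dim Q$. The open balls of radius $\delta/2$ around them are disjoint and contained in a ball of radius $R+\delta/2$. So there are at most $(1+2R/\delta)^{\dim Q}$ of them, and $2R/\delta=\sqrt{10c/7}$.
\end{proof}

\subsection{Extended supersymmetry}\label{subsec:extended}

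For a Hermitian $H\in V_1$, let $V^H$ be the fixed-point subalgebra of the unitary automorphism $\Gamma_Ve^{i\pi H_0}$. It is spanned by the even vectors with an even $H_0$-eigenvalue and by the odd vectors with an odd one. It is a simple unitary VOSA containing $\nu$ and $H$, and its inner automorphisms extend to inner automorphisms of $V$.

\begin{theo}\label{theo:N2}
Let $V$ be a simple unitary VOSA with an $N=2$ structure $(J,\tau)$. After conjugation by an inner automorphism, $J$ is Hermitian and the following hold.
\begin{itemize}
\item[(i)] The $N=2$ structures with R-current $J$ are exactly the pairs $(J,\sigma)$ with $\sigma\in X(V^J)$.
\item[(ii)] There is a path of $N=2$ structures with R-current $J$ from $(J,\tau)$ to a unitary one.
\item[(iii)] If $V_1$ has no non-zero vector of charge $2$, then $(J,\tau)$ is conjugate under $\Inn(V)$ to a unitary $N=2$ structure.
\end{itemize}
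\end{theo}

\begin{proof}
Consider the Jordan decomposition of $J$ in the reductive Lie algebra $V_1$. Its semisimple part is conjugate to an element of the complexification of a maximal abelian subalgebra of $\kk$. Hence, after an inner automorphism,
\[
J=H+iK+M\,,
\]
where $H$, $K$ and $M$ commute, $H$ and $K$ are Hermitian, and $M$ is a nilpotent element of $[V_1,V_1]$. On each $V_n$, the commuting operators $H_0$ and $K_0$ are self-adjoint and $M_0$ is nilpotent. As $J_0\tau^\pm=\pm\tau^\pm$, it follows that $H_0\tau^\pm=\pm\tau^\pm$. In particular, $\tau\in X(V^H)$.

We compute the norm of $H$. By Lemma \ref{lem:moment},
\[
2\langle H,J\rangle=\langle H,\mu(\tau^+,\tau^-)\rangle=\beta(H_0\tau^+,\tau^-)=\tfrac{2c}3\,.
\]
The number $\langle H,K\rangle$ is real. Moreover $\langle H,M\rangle=0$, because the form is a multiple of the Killing form on each simple ideal of $V_1$ and the centre is orthogonal to $[V_1,V_1]$. Taking real parts, we get $\norm H^2=c/3$.

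Now let $\sigma\in\Xh(V^H)$ and let $P$ be the projection of Lemma \ref{lem:projection} for $\sigma$. All the $H_0$-eigenvalues occurring in $\sigma$ are odd integers. Therefore
\begin{equation}\label{eq:saturation}
\tfrac{2c}3=\norm\sigma^2\leq\norm{H_0\sigma}^2=2\norm{PH}^2\leq2\norm H^2=\tfrac{2c}3\,.
\end{equation}
Equality holds throughout. The first equality says that only the eigenvalues $\pm1$ occur, and the second says that $PH=H$. Thus
\begin{equation}\label{eq:linear}
H_0^2\sigma=\sigma\,,\qquad H_1\sigma=0\,.
\end{equation}

These conditions are linear in $\sigma$, so they hold on the complex span of $\Xh(V^H)$. This span is invariant under $\Innu(V^H)$, hence under the zero modes of $V^H_1$, hence under $\Inn(V^H)$. By Theorem \ref{theo:N1} applied to $V^H$, it contains $X(V^H)$. So \eqref{eq:linear} holds for all $\sigma\in X(V^H)$, and each $(H,\sigma)$ is an $N=2$ structure by Lemma \ref{lem:N2}. In particular $(H,\tau)$ is one. It has the same vectors $\tau^\pm$ as $(J,\tau)$, so that $2H=\mu(\tau^+,\tau^-)=2J$. This proves that $J$ is Hermitian. It also proves (i), the converse inclusion being clear.

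Theorem \ref{theo:N1} gives $g\in\Inn(V^J)$ such that $g\tau$ is Hermitian. Since $\Inn(V^J)$ is path-connected, (ii) follows from (i).

For (iii), consider the unitary structure $(J,g\tau)$, and let $G_r^\pm$ be the modes of its two supercurrents. The operators
\[
[G^\pm_{1/2},G^\mp_{-1/2}]=2L_0\pm J_0
\]
are positive, so the charges in $V_1^J$ belong to $\{0,\pm2\}$. The spaces of charge $2$ and $-2$ are dual to each other. Under the hypothesis of (iii), both vanish. Then $g$ fixes $J$, and it maps $(J,\tau)$ to $(J,g\tau)$.
\end{proof}

\begin{rem}\label{rem:counterexample}
Some hypothesis is needed in (iii). Let $L:=2\Z^4$ and $V:=V_L\otimes F^4$, so that $c=6$ and the centre of $V_1$ is $\hh:=\C\otimes_\Z L$. Choose a decomposition $\hh=\hh^+\oplus\hh^-$ into isotropic planes, with dual bases $\alpha_1^\pm,\alpha_2^\pm$. Choose also dual bases $\psi_1^\pm,\psi_2^\pm$ of two complementary isotropic planes in $V_\half$. The usual free field formulas
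\[
\tau^\pm:=\sqrt2\sum_{j=1}^2(\psi_j^\pm)_{(-1)}\alpha_j^\mp\,,\qquad J:=\sum_{j=1}^2(\psi_j^+)_{(-1)}\psi_j^-
\]
define an $N=2$ structure, and $\hh^\mp=\{\psi_{(0)}\tau^\pm\mid\psi\in V_\half\}$.

Suppose that it is unitary for some unitary structure on $V$. Then the involution $a\mapsto\overline a$ exchanges $\hh^+$ and $\hh^-$. On $\hh$, this involution is the complex conjugation with respect to $\R\otimes_\Z L$, because the zero mode of a Hermitian vector has real eigenvalues. However, the isotropic complements of $\hh^+$ form an affine line, and only one of them is its complex conjugate. So $V$ has a continuum of $N=2$ structures which are not unitarizable, even though each underlying $N=1$ structure is.
\end{rem}

\begin{theo}\label{theo:N4}
Let $V$ be a simple unitary VOSA with a small $N=4$ structure $(\sss,E)$. Then $V$ has a unitary small $N=4$ structure $(\sss',E')$, where $\sss'$ is conjugate to $\sss$ under $\Inn(V)$.
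\end{theo}

\begin{proof}
A compact real form of $\sss$ can be conjugated into $\kk$. So we may suppose that $\sss\cap\kk\cong\mathfrak{su}(2)$, and this integrates to an action of $\mathrm{SU}(2)$ by unitary automorphisms. We call $J\in\sss$ \textit{normalized} if it is Hermitian and $\norm J^2=c/3$. Every element of $\mathrm{SU}(2)$ acts as $e^{itJ_0}$ for some $t\in\R$ and some normalized $J$, and $e^{i\pi J_0}$ is always the action of the central element $-1$. Hence the subalgebra $U:=V^J$ does not depend on the normalized $J$.

Choose $\tau\in E$ with $\beta(\tau,\tau)=2c/3$. By Lemma \ref{lem:N2}, $(J,\tau)$ is an $N=2$ structure for every normalized $J$. As $J$ is already Hermitian, no conjugation is needed in the proof of Theorem \ref{theo:N2}. So $(J,x)$ is an $N=2$ structure for all normalized $J$ and all $x\in X(U)$. By Theorem \ref{theo:N1}, there exists $\sigma\in\Xh(U)$.

For a normalized $J$, the vector $iJ_0\sigma$ is Hermitian. It is orthogonal to $\sigma$ by \eqref{eq:moment}, and it has the same norm as $\sigma$. Hence these vectors and $\sigma$ span a four-dimensional real space $E'_\R$ of Hermitian vectors. Since $J_0^2\sigma=\sigma$, we have
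\[
e^{itJ_0}\sigma=(\cos t)\,\sigma+(\sin t)\,iJ_0\sigma\,.
\]
So the $\mathrm{SU}(2)$-orbit of $\sigma$ is the whole sphere $S$ of radius $\norm\sigma$ in $E'_\R$. In particular, $S\subseteq\Xh(U)$.

Let $E'$ be the complex span of $S$. It is an $\sss$-submodule, on which $\beta$ is non-degenerate. For every normalized $J$, we have $J_0^2=1$ and $J_1=0$ on $E'$, so that $E'\cong\C^2\oplus\C^2$. The identity $x\cdot x=2\nu$ on $S$ gives $x\cdot y=\frac3c\beta(x,y)\nu$ on $E'$ by polarization. Finally, for $x\in S$, the space $E'$ is spanned by $x$ and by the vectors $J_0x$, and $\mu(x,J_0x)=-2J\in\sss$ by \eqref{eq:projection}. Thus $(\sss,E')$ is a unitary small $N=4$ structure.
\end{proof}

\subsection{Holomorphic VOSAs and superconformal nets}\label{subsec:holomorphic}

We refer to \cite[Section 2]{Gau} for the notions of nice, holomorphic and strongly graded-local VOSA, and for the net $\A_V$. We need the following facts.
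\begin{itemize}
\item[(a)] Apart from possible fake copies of the shorter moonshine VOSA and of its product with a free fermion, there are finitely many nice holomorphic VOSAs with $c\leq24$ and non-trivial odd part \cite[Theorem 8.3 and Section 8.5]{HM}.
\item[(b)] Such fake copies do not exist if the moonshine vertex operator algebra is unique, see the discussion after \cite[Theorem 8.3]{HM}. Its uniqueness is \cite[Theorem 1.1]{DJJR}.
\item[(c)] The VOSAs in (a) are unitary \cite[Proposition 3.5, Theorem 3.6 and Corollary 3.7]{Gau}. They are strongly graded-local, except possibly for those with $c=24$, of glueing type III and with $V_\half=\{0\}$ \cite[Theorem 3.10 and Corollary 3.11]{Gau}.
\end{itemize}

The group $\Aut(\C)$ acts on the isomorphism classes of pairs $(V,\tau)$ by twisting the scalars. The \textit{field of moduli} of a pair is the fixed field of the stabilizer of its class.

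\begin{cor}\label{cor:holomorphic}
Up to isomorphism, there are finitely many pairs $(V,\tau)$ where $V$ is a nice holomorphic VOSA with $c\leq24$ and $\tau\in X(V)$. For each of them, $V$ has a unitary structure for which $\tau$ is Hermitian, and the field of moduli is a totally real number field.
\end{cor}

\begin{proof}
The odd part of $V$ contains $\tau\neq0$. So the finiteness and the unitarity follow from (a)--(c), Proposition \ref{prop:rigidity} and Theorem \ref{theo:N1}.

Central charges and conformal weights of the modules of these VOSAs are rational, so $\Aut(\C)$ permutes the finitely many classes. Hence every element of a field of moduli $\mathbb K$ has a bounded number of conjugates, and $\mathbb K$ is a number field. The PCT operator is an antilinear automorphism fixing $\tau$, so the complex conjugation fixes every class. Thus every field of moduli is real. The conjugates of $\mathbb K$ are the fields of moduli of the conjugate pairs, so $\mathbb K$ is totally real.
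\end{proof}

Recall that a graded-local conformal net is $N=1$, resp.\ $N=2$, \textit{superconformal} if it contains the corresponding super-Virasoro net as an intermediate subnet over its Virasoro subnet, see \cite{CKL08, CHKLX15}.

\begin{cor}\label{cor:nets}
Let $V$ be a simple strongly graded-local unitary VOSA, for instance one of those listed in \textup{(c)}. Then every $\tau\in X(V)$ gives $\A_V$ an $N=1$ superconformal structure, which depends only on the $\Aut(V)$-orbit of $\tau$ up to automorphisms of $\A_V$. If $V$ has an $N=2$ structure, then $\A_V$ is $N=2$ superconformal.
\end{cor}

\begin{proof}
By Theorem \ref{theo:N1}, resp.\ Theorem \ref{theo:N2}, we can replace the given structure by a unitary one. This generates a unitary subalgebra of $V$ containing $\nu$. The subalgebra is simple, so it is the simple $N=1$, resp.\ $N=2$, super-Virasoro VOSA with central charge $c$. By \cite[Theorem 6.1 and Section 7]{CGH}, it gives the required covariant subnet. The independence of the choices follows from Corollary \ref{cor:classes}, since unitary automorphisms of $V$ extend to automorphisms of $\A_V$ \cite[Theorem 4.32]{CGH}.
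\end{proof}

\begin{rem}
For a nice holomorphic VOSA $V$ with $c>24$, Proposition \ref{prop:rigidity} still gives the finiteness of the number of $N=1$ structures, as it does not use unitarity. By Theorem \ref{theo:N1}, a pair $(V,\tau)$ is unitarizable if and only if $V$ is. However, our method does not produce a unitary structure on $V$ itself, because $\overline\tau$ is a field of $V$ only once a PCT operator is given. The following statement therefore remains open. By Theorem \ref{theo:N1}, it would follow from the superalgebra version of \cite[Conjecture 14.1]{CC}.
\end{rem}

\begin{con}
Every nice holomorphic VOSA with a superconformal vector $\tau$, of any central charge, has a unitary structure for which $\tau$ is Hermitian.
\end{con}

\end{document}
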